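\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\nc}{\newcommand}
\nc{\ag}{\mathfrak a}\nc{\cg}{\mathfrak c}\nc{\dg}{\mathfrak d}\nc{\fg}{\mathfrak f}
\nc{\ggo}{\mathfrak g}\nc{\hg}{\mathfrak h}\nc{\kg}{\mathfrak k}\nc{\lgo}{\mathfrak l}
\nc{\mg}{\mathfrak m}\nc{\ngo}{\mathfrak n}\nc{\pg}{\mathfrak p}\nc{\qg}{\mathfrak q}
\nc{\rg}{\mathfrak r}\nc{\sg}{\mathfrak s}\nc{\tg}{\mathfrak t}\nc{\ug}{\mathfrak u}
\nc{\vg}{\mathfrak v}\nc{\zg}{\mathfrak z}\nc{\slg}{\mathfrak{sl}}\nc{\glg}{\mathfrak{gl}}
\nc{\sog}{\mathfrak{so}}\nc{\sug}{\mathfrak{su}}
\nc{\RR}{\mathbb R}\nc{\CC}{\mathbb C}\nc{\la}{\langle}\nc{\ra}{\rangle}
\nc{\ad}{\operatorname{ad}}\nc{\Ad}{\operatorname{Ad}}\nc{\Der}{\operatorname{Der}}
\nc{\Aut}{\operatorname{Aut}}\nc{\End}{\operatorname{End}}\nc{\tr}{\operatorname{tr}}
\nc{\Ric}{\operatorname{Ric}}\nc{\Rc}{\operatorname{Rc}}
\nc{\re}{\operatorname{Re}}\nc{\im}{\operatorname{Im}}
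\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{teointro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Expanding homogeneous Ricci solitons]{Expanding homogeneous Ricci solitons and their presentations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify expanding homogeneous Ricci solitons up to equivariant isometry in terms of nilsolitons, in every dimension and for every connected transitive group. The algebraic solitons correspond bijectively to the Lie algebras without compact simple ideals whose nilradical admits a nilsoliton and has a completely reducible complement. A soliton is algebraic with respect to a transitive group if and only if that group contains the nilradical of the isometry group, and all other presentations are described explicitly. We deduce criteria for a homogeneous space to carry an invariant expanding soliton or negative Einstein metric, and we extend the known tables from dimension $5$ to dimension $8$.
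\end{abstract}

\maketitle

\section{Introduction}

A \emph{Ricci soliton} is a complete Riemannian manifold $(M,g)$ for which
\[
\Rc(g)=cg+\mathcal L_Xg
\]
holds with a real number $c$, the \emph{cosmological constant}, and a complete vector field $X$. The Ricci flow changes such a metric only by scaling and diffeomorphisms. Homogeneous steady solitons are flat \cite{AK}, and homogeneous shrinking solitons are covered by products of a compact Einstein manifold and a Euclidean space \cite{Nab,PW}. This article concerns the \emph{expanding} case, and we fix $c<0$ throughout.

A $G$-invariant Ricci soliton on $G/K$ is called \emph{algebraic} if its Ricci operator at $eK$ is
\begin{equation}\label{alg}
\Ric=cI+D_\pg,\qquad D\in\Der(\ggo),\quad D\kg=0,
\end{equation}
where $D_\pg$ is the map induced by $D$ on $\ggo/\kg$. Algebraic solitons on simply connected solvable or nilpotent groups are the \emph{solvsolitons} and \emph{nilsolitons}. Lauret \cite{L11} reduced the classification of the former to that of the latter. By the solution of the Alekseevskii conjecture due to B\"ohm and Lafuente \cite{BL23}, every expanding homogeneous Ricci soliton is isometric to a solvsoliton.

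This describes the underlying Riemannian manifolds, but not the homogeneous spaces $(G/K,g)$. One soliton may have many transitive groups, which need not be solvable and need not satisfy \eqref{alg}. The natural equivalence relation is \emph{equivariant isometry}, that is, isometry induced by an isomorphism of pairs $(G,K)$. Arroyo and Lafuente \cite{AL} classified the non-Einstein expanding algebraic solitons in this sense in dimensions $3$ and $4$. They did the same in dimension $5$ when the reductive part of $G/K$ is almost effective. We remove the bound on the dimension, this last hypothesis, and the assumption that the soliton is algebraic. Groups $G$ will be connected and act effectively; they need not be closed in the isometry group.

Call a real Lie algebra $\ggo$ with nilradical $\ngo$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\ggo=\ug\ltimes\ngo$ for a subalgebra $\ug$ acting completely reducibly on $\ngo$;
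\item[(A2)] $\ngo$ admits a nilsoliton (abelian algebras, including $0$, do);
\item[(A3)] $\ggo$ has no compact simple ideal.
\end{itemize}
Then $\ug=\lgo\oplus\zg$ with $\lgo$ semisimple and $\zg$ central in $\ug$. Let $\theta:\ug\to\Der(\ngo)$ be the action and let $\lgo=\kg_\lgo\oplus\pg_\lgo$ be a Cartan decomposition. Put
\[
\tg=\{Z\in\zg:\theta(Z)\text{ has imaginary spectrum}\},\qquad \kg=\kg_\lgo\oplus\tg,
\]
and let $M_\ggo$ be the simply connected homogeneous space of the pair $(\ggo,\kg)$. An inner product on $\ggo/\kg=\pg_\lgo\oplus\zg/\tg\oplus\ngo$ is \emph{standard} if the following hold. The three summands are orthogonal. On $\ngo$ it is a nilsoliton with constant $c$ for which $\theta(\kg_\lgo)$ is skew-symmetric, $\theta(\pg_\lgo)$ is symmetric and $\theta(\zg)$ is normal. Finally,
\begin{equation}\label{std}
-c|Y|^2=\tfrac12B_\lgo(Y,Y)+\tr\theta(Y)^2,\qquad -c|Z|^2=\tr\big(\re\theta(Z)\big)^2
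\end{equation}
for $Y\in\pg_\lgo$ and $Z\in\zg$. Here $B_\lgo$ is the Killing form of $\lgo$, and $\re$ denotes the real part of a semisimple operator.

Our first result says that the Lie algebra of $G$ determines both the isotropy and the metric.

\begin{teointro}\label{T1}
The map $(G/K,g)\mapsto\ggo$ is a bijection from the equivariant isometry classes of algebraic solitons with cosmological constant $c$ onto the isomorphism classes of admissible Lie algebras. The soliton corresponding to $\ggo$ is $M_\ggo$ with a standard metric.
\end{teointro}

Equivalently, these solitons are classified by triples: a symmetric space of non-compact type, a Lie algebra $\ngo$ admitting a nilsoliton, and an $\Aut(\ngo)$-conjugacy class of completely reducible subalgebras of $\Der(\ngo)$ (Remark \ref{triples}).

\begin{corollary}\label{Ein}
A homogeneous space admits an invariant Einstein metric of negative scalar curvature if and only if it is $M_\ggo$ for an admissible $\ggo$, and some $Z\in\zg$ satisfies $\tr\big(\re\theta(Z)\,E\big)=\tr E$ for all $E\in\Der(\ngo)$. The metric is then unique up to equivariant isometry and scaling.
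\end{corollary}

Jablonski \cite{J15a} pointed out the problem of deciding with respect to which groups a given soliton is algebraic or semi-algebraic. The next theorem solves it in the expanding case and completes the classification. Hats mark the objects attached to an admissible algebra $\hat\ggo$.

\begin{teointro}\label{T2}
Let $(G/K,g)$ be a Ricci soliton with cosmological constant $c$, and let $\ngo_\fg$ be the nilradical of the Lie algebra $\fg$ of its isometry group.
\begin{enumerate}[(i)]
\item $(G/K,g)$ is algebraic if and only if it is semi-algebraic, if and only if $\ngo_\fg\subseteq\ggo$.
\item Put $\hat\ggo=\ggo+\ngo_\fg$. The map $(G/K,g)\mapsto(\hat\ggo,\ggo)$ is a bijection from the equivariant isometry classes of all such solitons onto the classes of pairs consisting of an admissible algebra $\hat\ggo$, with a standard metric, and a subspace $\ggo$ such that
\begin{equation}\label{pair}
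[\hat\ggo,\hat\ggo]\subseteq\ggo,\qquad \ggo+\hat\ngo=\hat\ggo,\qquad \ggo+\hat\tg=\hat\ggo.
\end{equation}
Pairs are taken up to isomorphisms preserving $\hat\kg$ and the metric.
\end{enumerate}
\end{teointro}

One can also start from the homogeneous space. Let $\rg$ be the radical of $\ggo$, and let $\rg_0$ be the ideal of those $X\in\rg$ for which $\ad X$ has imaginary spectrum. The \emph{nilshadow} of $\rg_0$ is the nilpotent algebra obtained by removing the semisimple parts from its bracket; see \eqref{shadow}.

\begin{teointro}\label{T3}
Let $G/K$ be a homogeneous space with an invariant Riemannian metric. It admits an invariant expanding Ricci soliton if and only if
\begin{enumerate}[(a)]
\item $G/K$ is simply connected, and $\kg$ contains a maximal compactly embedded subalgebra of a Levi factor of $\ggo$;
\item $\rg_0$ has a complementary subalgebra acting completely reducibly on $\ggo$;
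\item the nilshadow of $\rg_0$ admits a nilsoliton.
\end{enumerate}
In that case the invariant solitons with constant $c$ are all isometric. If $\rg_0=(\kg\cap\rg_0)+\ngo$, they are all algebraic and form one equivariant isometry class. Otherwise none is algebraic, and they form a continuum of classes.
\end{teointro}

We do not classify nilsolitons, which are known up to dimension $7$ \cite{L02,Wil,FC}. Some such input is unavoidable, since every nilsoliton is one of the objects being classified. In low dimensions the result becomes explicit. As in \cite{AL}, solvsolitons serve as building blocks. For $\ggo$ admissible, write $\lgo=\lgo_0\oplus\lgo_1\oplus\lgo_c$, where $\lgo_0=\ker\theta$, $\lgo_c$ is compact and $\lgo_1$ has no compact factor.

\begin{teointro}\label{T4}
Let $M_\ggo$ be an algebraic soliton of dimension at most $8$. It is the product of the symmetric space of $\lgo_0$ and of $M_{\ggo/\lgo_0}$. If $\lgo_1=0$, the second factor has the form $(K\ltimes S)/K$ with $S$ a solvsoliton. If $\lgo_1\neq0$, then
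\[
\ggo\simeq\lgo_0\oplus\big((\lgo_1\oplus\qg)\ltimes(\ngo'\oplus W)\big).
\]
Here $\lgo_1$, $\ngo'$ and the abelian $\lgo_1$-module $W$ are as in Table \ref{tab}. The subalgebra $\qg\subseteq\mg'\oplus\glg(W)^{\lgo_1}$ is the direct sum of a compact semisimple algebra and an abelian algebra of semisimple derivations. Conversely, every such Lie algebra is admissible.
\end{teointro}

In the table, $V_k$ is the irreducible $k$-dimensional module of $\slg_2(\RR)$. The letters $x,y$ denote copies of $(V_2,\omega)$, with $\omega$ the area form, and $e,e_i,z,w$ are invariant vectors. We write $xy\to z$ for $[x(v),y(v')]=\omega(v,v')z$, and $ex\to y$ for $[e,x(v)]=y(v)$. The algebra $\mg'$ is a maximal completely reducible algebra of derivations of $\ngo'$ commuting with $\lgo_1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\lgo_1$ & $\ngo'$ & Brackets of $\ngo'$, or the module $W$ & $\mg'$\\ \hline
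1 & $\slg_2(\RR)$ & $0$ & & $0$\\
2 & & $3V_1$ & $[e_1,e_2]=z$ & $\glg_2(\RR)$\\
3 & & $4V_1$ & $[e_1,e_2]=e_3,\ [e_1,e_3]=z$ & $\RR^2$\\
4 & & $V_2+V_1$ & $xx\to z$ & $\RR$\\
5 & & $V_2+3V_1$ & $xx\to z,\ [e_1,e_2]=z$ & $\glg_2(\RR)$\\
6 & & $V_2+4V_1$ & $xx\to w,\ [e_1,e_2]=z$ & $\RR\oplus\glg_2(\RR)$\\
7 & & $V_2+4V_1$ & $xx\to z,\ [e_1,e_2]=e_3,\ [e_1,e_3]=z$ & $\RR^2$\\
8 & & $2V_2+V_1$ & $xx\to z,\ yy\to z$ & $\CC$\\
9 & & $2V_2+V_1$ & $xy\to z$ & $\RR^2$\\
10 & & $2V_2+2V_1$ & $xx\to z,\ yy\to w$ & $\RR^2$\\
11 & & $2V_2+2V_1$ & $xx\to z,\ yy\to-z,\ xy\to w$ & $\CC$\\
12 & & $2V_2+2V_1$ & $xx\to z,\ xy\to w$ & $\RR^2$\\
13 & & $2V_2+V_1$ & $ex\to y$ & $\RR^2$\\
14 & & $2V_2+V_1$ & $xx\to e,\ ex\to y$ & $\RR$\\
15 & & $2V_2+2V_1$ & $xx\to z,\ ex\to y$ & $\RR^2$\\
16 & & $2V_3$ & $\Lambda^2V_3\to V_3$ (free $2$-step) & $\RR$\\
17 & & $V_4+V_1$ & $\Lambda^2V_4\to V_1$ & $\RR$\\ \hline
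18 & $\slg_2(\CC)$ & $0$ & $W=\CC^2,\ \RR^{3,1},\ \CC^2+\RR,\ \RR^{3,1}+\RR$ & $0$\\
19 & & $\CC^2+\RR$ & $[v,v']=\re\det(v,v')\,z$;\quad $W=0$ & $\RR$\\ \hline
20 & $\slg_2(\RR)^2$ & $0$ & $W=V_2+V_2',\ V_2\otimes V_2'$ & $0$\\ \hline
21 & $\slg_3(\RR)$ & $0$ & $W=\RR^3$ & $0$\\ \hline
\end{tabular}
\medskip
\caption{The case $\lgo_1\ne0$ up to dimension $8$. In rows 1--17, $W$ is any module such that $\ngo'\oplus W$ is a non-trivial module of dimension at most $6$.}\label{tab}
\end{table}

The proofs rest on \cite{BL23} and on the structure theorem of Lafuente and Lauret \cite{LL}. Several special cases were known. For solvable groups, existence was studied in \cite{Heb,L11,Nik,J11,J15a} and uniqueness up to automorphisms in \cite{BL19}. The non-algebraic solitons on solvable groups were described in \cite{J15a} through the modifications of Gordon and Wilson \cite{GW}, which \eqref{pair} generalizes. Gordon and Jablonski \cite{GJ} proved their uniqueness up to isometry and gave an example where uniqueness up to automorphisms fails. For arbitrary $G/K$, uniqueness up to isometry also follows from the work of Chen, Chen and Zhu \cite{CCZ} on blow-down limits. Structural restrictions in the Einstein case appear in \cite{JP,BL23}. The sufficiency of $\ngo_\fg\subseteq\ggo$ is in \cite[\S2.3]{AL}.

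Section \ref{pre} collects the results we quote and three algebraic lemmas. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{s1}, \ref{s2}, \ref{s3} and \ref{s4}, respectively.

\section{Preliminaries}\label{pre}

\subsection{Homogeneous Ricci solitons}
Let $(G/K,g)$ be a Riemannian homogeneous space and $o=eK$. We view $G$ inside the identity component $F$ of the isometry group. The group $\Ad(K)$ has compact closure, and the Killing form $B$ of $\ggo$ is negative definite on $\kg$. Its $B$-orthogonal complement $\pg\simeq T_oM$ contains $\ngo$; see \cite[\S2]{LL}. If $G/K$ is simply connected, then $(\ggo,\kg)$ and the inner product determine $(G/K,g)$ up to equivariant isometry.

A derivation that vanishes on $\kg$ takes values in $\pg$, because it is skew for $B$. Hence $D$ in \eqref{alg} is unique. Write $S(A)=\frac12(A+A^t)$. The soliton is \emph{semi-algebraic} if $\Ric=cI+S(D_\pg)$ for a derivation with $D\kg=0$. If $G/K$ is simply connected, $e^{sD}$ induces a flow of diffeomorphisms fixing $o$. Its generator $X_D$ then satisfies
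\begin{equation}\label{XD}
\mathcal L_{X_D}g=2(\Rc(g)-cg),
\end{equation}
since both sides are invariant and agree at $o$.

\begin{theorem}\label{BL}
Let $M$ be a connected expanding homogeneous Ricci soliton.
\begin{enumerate}[(i)]
\item \cite{BL23,J15a} $M$ is isometric to a solvsoliton on a simply connected completely solvable group (see also \cite[\S4]{GJ}). In particular it is diffeomorphic to a Euclidean space.
\item \cite{J14} $M$ is algebraic with respect to $F$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.6]{LL}, as stated in \cite[\S2.3]{AL}}]\label{LL}
Let $\hg$ be the orthogonal complement of $\ngo$ in $\pg$, and put $\ug=\kg\oplus\hg$ and $\theta(Y)=\ad Y|_\ngo$. If $(G/K,g)$ is an algebraic soliton with constant $c$, then:
\begin{enumerate}[(i)]
\item $\ug$ is a reductive subalgebra;
\item the Ricci tensor of $(\ug=\kg\oplus\hg,\la\cdot,\cdot\ra|_\hg)$ is $\Rc_\ug(Y,Y)=c|Y|^2+\tr S(\theta(Y))^2$;
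\item $\ngo$ is a nilsoliton, with $\Ric_\ngo=cI+D_1$ and $D_1\in\Der(\ngo)$;
\item $\sum[\theta(Y_i),\theta(Y_i)^t]=0$ for any orthonormal basis $\{Y_i\}$ of $\hg$.
\end{enumerate}
Moreover $D=D_1-S(\ad H)$, where $D_1$ is extended by zero on $\ug$, and $H\in\pg$ is defined by $\la H,X\ra=\tr\ad X$. Conversely, (i)--(iv) imply that $(G/K,g)$ is an algebraic soliton with constant $c$ if $G/K$ is simply connected.
\end{theorem}

The theorem holds for all almost effective presentations, with $K$ compact or not.

\subsection{Levi factors and Cartan subalgebras}
We write $V^\ug$ for the vectors of a module that are annihilated by $\ug$. A semisimple operator $E$ is the sum of commuting semisimple operators $\re E$ and $\im E$, with real and imaginary spectrum. Both are polynomials in $E$, and both are derivations if $E$ is. An element $X\in\ggo$ is \emph{semisimple} if $\ad X$ is. The maximal compactly embedded subalgebras of a semisimple algebra $\lgo$ are the $\kg_\lgo$ of its Cartan decompositions. They are all conjugate.

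The \emph{weights} of the radical $\rg$ are the diagonal entries of a triangularization of $\ad\rg$ on $\ggo_\CC$. Their common kernel is $\ngo\supseteq[\ggo,\rg]$, and the common kernel of their real parts is $\rg_0$.

A \emph{frame} of $\ggo$ is a pair $(\lgo,\cg)$, where $\lgo$ is a Levi factor and $\cg$ is a Cartan subalgebra of $\rg^\lgo$. We use the following standard facts \cite[Chapters I and VII]{Bou}.
\begin{itemize}
\item[(F1)] Any two frames are conjugate by some $e^{\ad Y}$ with $Y\in\ngo$.
\item[(F2)] Any commuting family of semisimple elements of $\rg^\lgo$ lies in some $\cg$. So does any element of $\rg^\lgo$ at which no non-zero weight vanishes, since it is regular. Semisimple elements of $\cg$ are central in $\cg$.
\item[(F3)] We have $\rg=\cg+\ngo$. For $X\in\cg$, the semisimple part $\delta(X)$ of $\ad X$ depends linearly on $X$ and vanishes for $X\in\cg\cap\ngo$. The $\delta(X)$ are commuting derivations of $\ggo$. They vanish on $\lgo\oplus\cg$ and take values in $\ngo$.
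\end{itemize}
If (A1) holds, then $(\lgo,\zg\oplus\ngo^\ug)$ is a frame. Also $\theta$ is injective on $\zg$, since the centre of $\ggo$ lies in $\ngo$.

\begin{lemma}\label{compl}
Any two complements $\ug,\ug'$ as in \textup{(A1)} are related by an automorphism of $\ggo$.
\end{lemma}

\begin{proof}
By (F1) we may assume that they define the same frame. Then $\zg'=\{Z+C(Z):Z\in\zg\}$ for a linear map $C:\zg\to\ngo$. By (F2), $\ad C(Z)$ is a difference of commuting semisimple operators. It is also nilpotent, so $C(Z)$ is central in $\ggo$. Extend $C$ by zero on $\lgo\oplus\ngo\supseteq[\ggo,\ggo]$. Then $I+C$ is an automorphism taking $\ug$ to $\ug'$.
\end{proof}

\begin{lemma}\label{rigid}
Let $Z\in\ggo$ be semisimple and $Y\in\ngo$. If $C=e^{\ad Y}Z-Z$ commutes with $Z$, then $C=0$.
\end{lemma}

\begin{proof}
Let $\ngo_j$ be the lower central series of $\ngo$ and suppose $Y\in\ngo_j$. Write $Y=Y_0+Y_1$ with $Y_0\in\ngo_j^Z$ and $Y_1\in[Z,\ngo_j]$. Then $C\equiv[Y_1,Z]$ modulo $\ngo_{j+1}$. Since $\ad Z$ is semisimple and kills $C$, we get $Y_1\in\ngo_{j+1}$. Thus $e^{\ad Y}e^{-\ad Y_0}=e^{\ad Y'}$ with $Y'\in\ngo_{j+1}$, and $Y'$ gives the same $C$. After finitely many steps $Y=0$.
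\end{proof}

\subsection{Nilsolitons and reductive algebras of derivations}
Let $\ngo\ne0$ be nilpotent with bracket $\mu$, and let $\pi$ be the natural representation of $\glg(\ngo)$ on $\Lambda^2\ngo^*\otimes\ngo$. For every inner product,
\begin{equation}\label{mm}
\tr(\Ric_\ngo E)=\tfrac14\la\pi(E)\mu,\mu\ra,\qquad\pi(E)^t=\pi(E^t).
\end{equation}
For a nilsoliton, $D_1=\Ric_\ngo-cI$ is positive definite \cite{Heb,L01}. Applying \eqref{mm} to a derivation $E$ and to $[E,E^t]$ gives
\begin{equation}\label{preE}
\tr(D_1E)=-c\tr E,\qquad \tr\big([D_1,E]E^t\big)=\tfrac14|\pi(E^t)\mu|^2.
\end{equation}
Hence $\Der(\ngo)=\dg_0\oplus\dg_+$, where $\dg_0$ is the kernel of $\ad D_1$ and $\dg_+$ is the sum of its positive eigenspaces. Moreover $\dg_0$ consists exactly of the derivations whose transpose is a derivation. It follows that $\dg_+$ is the kernel of the trace form on $\Der(\ngo)$. So $\dg_+$ is an ideal which does not depend on the metric.

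Let $\theta:\ug\to\Der(\ngo)$ be a completely reducible representation of a reductive algebra $\ug=\kg_\lgo\oplus\pg_\lgo\oplus\zg$. An inner product on $\ngo$ is \emph{compatible} if $\theta(Y)$ is normal for every $Y\in\kg_\lgo\cup\pg_\lgo\cup\zg$. Then
\[
\theta(Y)^t=\re\theta(Y)-\im\theta(Y)
\]
for these $Y$. In particular $\theta(\kg_\lgo)$ is skew-symmetric and $\theta(\pg_\lgo)$ is symmetric. Compatible inner products exist by the unitary trick. For a compatible nilsoliton, $\theta(\ug)\subseteq\dg_0$.

The next lemma refines the uniqueness and maximal symmetry of nilsolitons \cite{Heb,L01,J11}.

\begin{lemma}\label{nil}
If $\ngo$ admits a nilsoliton, then it admits a compatible nilsoliton with constant $c$. This is unique up to automorphisms of $\ngo$ commuting with $\theta(\ug)$.
\end{lemma}

\begin{proof}
\emph{Existence.} Take a nilsoliton $q_0$ with constant $c$. The $\ug$-module $\RR D_1\oplus\dg_+$ is completely reducible, and its quotient by $\dg_+$ is trivial. So some element of $D_1+\dg_+$ commutes with $\theta(\ug)$. Solving successively along the eigenspaces of $\ad D_1$ shows that this element equals $e^VD_1e^{-V}$ for some $V\in\dg_+$. After moving $q_0$ by $e^V$, we may assume $\theta(\ug)\subseteq\dg_0$.

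The space $P$ of inner products on $\ngo$ is a symmetric space of non-positive curvature. Since $\dg_0$ is closed under transposition, the orbit $P_0$ of $q_0$ under the connected group with Lie algebra $\dg_0$ is complete and totally geodesic. It consists of nilsolitons with constant $c$. The nearest point projection $\Pi:P\to P_0$ commutes with that group and does not increase distances. Therefore the Killing field of any $E\in\dg_0$ is no longer at $\Pi(q)$ than at $q$.

The squared length of this field at $q$ is a fixed multiple of $\tr S(E)^2$, with the transpose taken for $q$. By Schur triangularization, $\tr S(E)^2\ge\sum(\re\lambda_j)^2$, where the $\lambda_j$ are the eigenvalues of $E$. Equality holds exactly when $E$ is normal. Hence $\Pi(q)$ is compatible whenever $q$ is.

\emph{Uniqueness.} Let $q_0,q_1$ be compatible nilsolitons with constant $c$. Their derivations commute with $\theta(\ug)$, and by \eqref{preE} they differ by an element of $\dg_+$. As above, they are conjugate by some $e^V$ with $V\in\dg_+^\ug$. So we may assume that $q_0$ and $q_1$ have the same Ricci operator.

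Write $q_s=q_0(e^{sA}\cdot,\cdot)$ with $A$ symmetric for $q_0$. The transposes of $\theta(\ug)$ for $q_0$ and $q_1$ agree, so $A$ commutes with $\theta(\ug)$. By \eqref{mm}, the function $f(s)=\tr(\Ric_{q_s}A)$ has derivative $\frac14|\pi(A)\mu|^2_{q_s}$. Since $f(0)=f(1)$, $A$ is a derivation, and $e^{A/2}$ is the required automorphism.
\end{proof}

We will also use that $\ngo\oplus\RR^m$ admits a nilsoliton if and only if $\ngo$ does (cf.\ \cite{Nik}). The ``if'' part is clear. For the converse, apply Lemma \ref{nil} to the projection onto $\RR^m$, which is a derivation.

\section{Proof of Theorem \ref{T1}: algebraic solitons}\label{s1}

We first determine the isotropy. The proposition below is a consequence of the linearity of the isometry group of a solvsoliton, proved by Jablonski \cite{J15b}. We include a short direct argument.

\begin{proposition}\label{isot}
If $(G/K,g)$ is an expanding Ricci soliton, then $\kg$ contains a maximal compactly embedded subalgebra of a Levi factor of $\ggo$.
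\end{proposition}

\begin{proof}
By Theorem \ref{BL}, identify $M$ with a completely solvable group $S$ on which $\Ric=cI+D_S$. Let $\varphi_s\in\Aut(S)$ have differential $e^{sD_S}$. The $F$-invariant Ricci flow starting at $g$ is $S$-invariant, so up to scaling and reparametrization it is $\varphi_s^*g$. Hence $\varphi_s$ normalizes $F$.

Let $L$ be a Levi subgroup of $F$ and let $\Gamma=L\cap Z(F)$. This group is countable. It does not depend on $L$, because Levi subgroups are conjugate, so $\varphi_s$ normalizes it.

Any $\gamma\in\Gamma$ commutes with left translations, and thus is right translation by some $\exp X$. The operator $e^{\ad X}$ is orthogonal and $\ad X$ has real spectrum, so $X$ is central. Now $\varphi_s\gamma\varphi_s^{-1}$ is translation by $\exp(e^{sD_S}X)$. Countability forces $D_SX=0$. But $\Rc(X,X)\geq0$ for central $X$ \cite{Mil}, so $\la D_SX,X\ra\ge-c|X|^2$. Hence $X=0$ and $\Gamma$ is trivial.

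Thus the adjoint representation of $F$ is faithful on $L$. A Levi subgroup of $G$ is conjugate into $L$, so it is linear and has finite centre. Its subgroup with Lie algebra $\kg_\lgo$ is therefore compact. Since $M$ is contractible, the isotropy of $F$ is a maximal compact subgroup, so this compact group fixes a point. Conjugating in $G$ moves that point to $o$.
\end{proof}

\begin{proposition}\label{isstd}
If $(G/K,g)$ is an algebraic soliton with constant $c$, then $\ggo$ is admissible, and $(G/K,g)$ is $M_\ggo$ with a standard metric.
\end{proposition}

\begin{proof}
The space is simply connected by Theorem \ref{BL}. Let $\ug=\lgo\oplus\zg\supseteq\kg$ be as in Theorem \ref{LL}. The projection $\ggo\to\ug$ along $\ngo$ fixes $\kg$ and maps every Levi factor isomorphically onto $\lgo$. By Proposition \ref{isot}, $\kg$ contains $\kg_\lgo$ for some Cartan decomposition of $\lgo$. The projection of $\kg$ to $\lgo$ is compactly embedded, so it equals $\kg_\lgo$. Hence $\kg=\kg_\lgo\oplus\kg_\zg$ with $\kg_\zg\subseteq\zg$. A compact simple ideal of $\ggo$ would lie in $\kg_\lgo$, so effectiveness gives (A3).

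We have $B(\lgo,\zg)=0$ by invariance. Also $B(\kg_\lgo,\pg_\lgo)=0$, as one sees using an inner product compatible with $\theta|_\lgo$. Hence $\hg=\pg_\lgo\oplus\ag$, where $\ag$ is a complement of $\kg_\zg$ in $\zg$. This sum is orthogonal, since $\pg_\lgo=[\kg_\lgo,\pg_\lgo]$ and $[\kg_\lgo,\ag]=0$. Choose an orthonormal basis $\{Y_i\}$ of $\hg$ adapted to it, and put $\theta_i=\theta(Y_i)$.

Pairing (iv) of Theorem \ref{LL} with $[E,E^t]$ gives
\[
\sum|[E^t,\theta_i]|^2=\sum|[E,\theta_i]|^2\qquad\text{for all }E\in\End(\ngo).
\]
Taking $E\in\theta(\ag)$ shows that these operators are normal. The operators in $\theta(\kg_\zg)$ are skew-symmetric. So $\theta(\zg)$ consists of commuting normal operators, and (A1) holds. Condition (A2) is (iii).

Next we use the minimal vector argument from Lauret's appendix to \cite{AL}. The function $q\mapsto\sum|\theta_i|_q^2$ on inner products is convex along the curves $q(e^{sA}\cdot,\cdot)$. By (iv), our inner product is a critical point, hence a minimum. Each term is at least the sum of the squared moduli of the eigenvalues of $\theta_i$, with equality exactly when $\theta_i$ is normal. A compatible inner product attains all these bounds. So every $\theta_i$ is normal for our inner product. Since the operators in $\theta(\pg_\lgo)$ have real spectrum, they are symmetric, and our inner product is compatible.

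Finally $[\hg,\hg]\subseteq\kg$, so $\Rc_\ug=-\frac12B_\ug$ on $\hg$. Condition (ii) now becomes \eqref{std} on $\pg_\lgo$ and on $\ag$. In particular $\ag\cap\tg=0$. Since $\kg_\zg\subseteq\tg$, we conclude that $\kg_\zg=\tg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\ggo$ be admissible. The subgroup with Lie algebra $\kg$ is closed in the simply connected group of $\ggo$, and the quotient is diffeomorphic to $\pg_\lgo\times\zg/\tg\times\ngo$. An ideal of $\ggo$ contained in $\kg$ commutes with $\ngo$, so it is a compact semisimple ideal. It vanishes by (A3). Dividing by the discrete kernel of the action gives $M_\ggo$.

By Lemma \ref{nil}, a standard inner product exists, and it is $\ad\kg$-invariant. As in the previous proof, $\hg=\pg_\lgo\oplus\ag$. Conditions (i) and (iii) of Theorem \ref{LL} are clear, and (iv) holds term by term in an adapted basis. Condition (ii) follows from \eqref{std}. Its mixed terms $\tr(\theta(Y)\re\theta(Z))$ vanish because $\lgo=[\lgo,\lgo]$. So $M_\ggo$ is an algebraic soliton.

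The complement $\ug$ is unique up to automorphisms by Lemma \ref{compl}, and the Cartan decomposition is unique up to conjugation in $\lgo$. Given these, the compatible nilsoliton is unique up to an automorphism of $\ngo$ commuting with $\theta(\ug)$. Such an automorphism extends to $\ggo$ by the identity on $\ug$. The rest of the metric is determined by \eqref{std}. Hence the equivariant isometry class depends only on $\ggo$. Together with Proposition \ref{isstd}, this proves the theorem.
\end{proof}

For a standard metric, $H\in\ag$. So $D$ vanishes on $\ug$ and equals $D_1-\re\theta(H)$ on $\ngo$. In particular $D$ is diagonalizable over $\RR$. On $\ngo^\ug$ it coincides with $D_1$, which preserves $\ngo^\ug$ and is invertible. Since $\ngo=[\ug,\ngo]\oplus\ngo^\ug$, we obtain
\begin{equation}\label{key}
D\ggo\ \subseteq\ \ngo\ \subseteq\ [\ggo,\ggo]+D\ggo.
\end{equation}

\begin{proof}[Proof of Corollary \ref{Ein}]
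Einstein metrics with constant $c$ are the algebraic solitons with $D=0$, that is, with $D_1=\re\theta(H)$. In that case $Z=-H/c$ has the stated property, by \eqref{preE}.

Conversely, suppose $Z$ has this property. By \eqref{preE}, $D_1+c\re\theta(Z)$ lies in $\dg_+$. It is symmetric, so it vanishes. For $Z'\in\zg$, \eqref{std} gives $\la-cZ,Z'\ra=\tr\theta(Z')=\la H,Z'\ra$. Hence $H\equiv-cZ$ modulo $\tg$, and $D=0$. Uniqueness follows from Theorem \ref{T1}.
\end{proof}

\begin{remark}\label{triples}
An admissible algebra splits as $\lgo_0\oplus(\theta(\ug)\ltimes\ngo)$, where $\lgo_0=\ker\theta$ is semisimple without compact factors. Conversely, suppose $\ngo$ admits a nilsoliton and $\ug'\subseteq\Der(\ngo)$ is completely reducible. Then $\lgo_0\oplus(\ug'\ltimes\ngo)$ is admissible with nilradical $\ngo$. By Lemma \ref{compl}, this gives the classification by triples stated in the introduction.

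The group $G$ is closed in $F$ if and only if $K$ is compact. This happens if and only if $\exp\theta(\tg)$ is compact, because $\kg_\lgo$ generates a compact group and $\tg$ is the centralizer of $\lgo$ in $\kg$.
\end{remark}

\section{Proof of Theorem \ref{T2}: arbitrary transitive groups}\label{s2}

\begin{lemma}\label{normal}
Let $\hat\ggo$ be admissible, and let $\ggo$ be the Lie algebra of a subgroup acting transitively on $M_{\hat\ggo}$. If $\ggo+\hat\ngo=\hat\ggo$, then $[\hat\ggo,\hat\ggo]\subseteq\ggo$.
\end{lemma}

\begin{proof}
Since $\ggo$ maps onto $\hat\ggo/\hat\ngo$, a Levi factor $\lgo$ of $\ggo$ is also one of $\hat\ggo$, and $\rg^\lgo$ maps onto $\hat\rg/\hat\ngo$. Choose $X\in\rg^\lgo$ at which no non-zero weight of $\hat\rg$ vanishes. By (F1) and (F2), after conjugating $\hat\ug$ and $\hat\kg$ by an inner automorphism we may assume
\[
\hat\ug=\lgo\oplus\hat\zg,\qquad X=Z+X_0,\qquad Z\in\hat\zg,\quad X_0\in\hat\ngo^{\hat\ug}.
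\]
This only changes the base point, so $\ggo+\hat\kg=\hat\ggo$ still holds.

The operator $\ad Z$ is the semisimple part of $\ad X$, so it preserves $\ggo$. By the choice of $X$, and since $[Z,\hat\kg]=0$,
\[
[\hat\zg,\hat\ggo]=[Z,\hat\ggo]=[Z,\ggo]\subseteq\ggo.
\]
Thus $\hat\ug$ normalizes $\ggo$. As $\hat\ggo=\ggo+\hat\ug=\ggo+\hat\zg$, the subalgebra $\ggo$ is an ideal with abelian quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{BL}, $M$ is simply connected and is algebraic with respect to $F$. Let $D\in\Der(\fg)$ be the corresponding derivation. It vanishes on the isotropy algebra $\kg_\fg$, and $D\fg\subseteq\ngo_\fg$ by \eqref{key}. Any transitive subalgebra preserved by $D$ gives an algebraic soliton, whose derivation is the restriction of $D$. This applies in particular to $\hat\ggo=\ggo+\ngo_\fg$, which is therefore admissible.

Since $\ngo_\fg\subseteq\hat\ngo$, we have $\ggo+\hat\ngo=\hat\ggo$, and Lemma \ref{normal} gives $[\hat\ggo,\hat\ggo]\subseteq\ggo$. So $\ggo$ contains the Levi factor of $\hat\ggo$, and transitivity gives $\ggo+\hat\tg=\hat\ggo$. Thus \eqref{pair} holds.

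(i) If $\ngo_\fg\subseteq\ggo$, then $\ggo=\hat\ggo$ and the soliton is algebraic, hence semi-algebraic.

Suppose that it is semi-algebraic with derivation $D'$. By \eqref{XD}, $X_{D'}-X_D$ is a Killing field vanishing at $o$. Taking brackets with the Killing fields in $\ggo$ gives $D'=(D+\ad A)|_\ggo$ for some $A\in\kg_\fg$. The operators $D$ and $\ad A$ commute, because $DA=0$. They are semisimple, with real and imaginary spectrum respectively. Hence $D=\re(D+\ad A)$ preserves $\ggo$. It follows that $D\hat\ggo=D(\ggo+\hat\tg)\subseteq\ggo$, and \eqref{key} yields
\[
\ngo_\fg\subseteq\hat\ngo\subseteq[\hat\ggo,\hat\ggo]+D\hat\ggo\subseteq\ggo.
\]

(ii) An equivariant isometry conjugates the isometry groups, so it induces an isomorphism of the pairs $(\hat\ggo,\ggo)$. Conversely, an isomorphism of pairs preserving the isotropy and the metric integrates to an equivariant isometry. So the map is well defined and injective.

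Now let $(\hat\ggo,\ggo)$ satisfy \eqref{pair}. Then $\ggo$ is an ideal whose group has an open orbit in $M_{\hat\ggo}$. This orbit is complete, so the group is transitive. By (i), $\ngo_\fg\subseteq\hat\ggo$. By \eqref{key}, $\ggo+\ngo_\fg$ contains $[\hat\ggo,\hat\ggo]+D\hat\ggo\supseteq\hat\ngo$. Hence $\ggo+\ngo_\fg=\hat\ggo$, and the map is surjective.
\end{proof}

\begin{remark}
The subspaces in \eqref{pair} correspond to the subspaces of
\[
\hat\ggo/[\hat\ggo,\hat\ggo]=\hat\zg\oplus\hat\ngo/[\hat\ggo,\hat\ngo]
\]
that are transverse both to $\hat\tg$ and to the second summand. So $\hat\ggo$ gives rise to non-algebraic solitons exactly when $\hat\tg\ne0$ and $[\hat\ggo,\hat\ngo]\ne\hat\ngo$. The smallest example is $(\sog(2)\ltimes\RR^2)\oplus\RR$. It gives the groups of screw motions and translations acting simply transitively on $\RR^3$.
\end{remark}

We can also tell which presentations belong to the same manifold; compare \cite{GJ}. For $\ggo$ admissible, take an Iwasawa decomposition $\lgo=\kg_\lgo\oplus\ag_\lgo\oplus\ngo_\lgo$ and put
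\[
\sg(\ggo)=\big(\ag_\lgo\oplus\ngo_\lgo\oplus\re\theta(\zg)\big)\ltimes\ngo.
\]

\begin{corollary}
The algebra $\sg(\ggo)$ is admissible, and $M_\ggo$ is isometric to the solvsoliton $M_{\sg(\ggo)}$. Two solitons $M_\ggo$ and $M_{\ggo'}$ are isometric if and only if $\sg(\ggo)\simeq\sg(\ggo')$. The isometry algebra of $M_\ggo$ is one of these algebras $\ggo'$, and it contains a copy of each of them.
\end{corollary}

\begin{proof}
The algebra $(\lgo\oplus\re\theta(\zg)\oplus\im\theta(\zg))\ltimes\ngo$ is admissible. It contains $\ggo$ as a transitive subalgebra, and its standard metric is standard for $\ggo$. It also contains $\sg(\ggo)$ as a simply transitive, completely solvable subalgebra. Since $\ngo_\fg\subseteq\ngo\subseteq\sg(\ggo)$, this presentation is algebraic by Theorem \ref{T2}. The first claim and the ``if'' part now follow from Theorem \ref{T1}. The converse holds because isometric simply connected completely solvable groups are isomorphic \cite{GW}. The last claim follows since $\fg$ is admissible.
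\end{proof}

\section{Proof of Theorem \ref{T3}: solitons on a given space}\label{s3}

Fix a frame $(\lgo,\cg)$ of $\ggo$ and put $\cg_0=\cg\cap\rg_0$, so that $\rg_0=\cg_0+\ngo$. Extend $\delta$ linearly to $\rg_0$ by zero on $\ngo$. The nilshadow (cf.\ \cite{AG}) is the space $\rg_0$ with the bracket
\begin{equation}\label{shadow}
[X,Y]'=[X,Y]-\delta(X)Y+\delta(Y)X.
\end{equation}
The map $X\mapsto X-\delta(X)$ identifies it with a subalgebra of $\delta(\cg_0)\ltimes\ggo$. By (F1), its isomorphism class does not depend on the frame.

\subsection{Reconstruction of the larger algebra}\label{hull}
Assume (a), and put $\kg_0=\kg\cap\rg$. The image of $\kg$ in $\ggo/\rg$ is compactly embedded, so $\kg=\kg_\lgo\oplus\kg_0$ for some Levi factor $\lgo$. The solvable ideal $\kg_0$ of the compact algebra $\kg$ is abelian. It consists of semisimple elements of $\rg_0$, and $\kg_0\cap\ngo=0$ by effectiveness. Call a frame \emph{adapted} if $\kg=\kg_\lgo\oplus\kg_0$ with $\kg_0\subseteq\cg$.

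\begin{lemma}\label{adapted}
Adapted frames exist. Any two are related by an automorphism of $\ggo$ fixing $\kg$ pointwise.
\end{lemma}

\begin{proof}
A compact group of automorphisms preserves some Levi factor \cite{Mos}. So there is an $\ad\kg$-invariant Levi factor $\lgo'=e^{\ad Y}\lgo$ with $Y\in\ngo$, and $[\kg_0,\lgo']\subseteq\rg\cap\lgo'=0$. For $Z\in\kg_\lgo$, the element $C=e^{\ad Y}Z-Z$ lies in $\rg$ and normalizes $\lgo'$, hence centralizes it. Thus $C$ commutes with $Z+C$, and so with $Z$. By Lemma \ref{rigid}, $C=0$, and therefore $\kg_\lgo\subseteq\lgo'$. By (F2), $\kg_0$ lies in a Cartan subalgebra of $\rg^{\lgo'}$. This proves existence.

Suppose $e^{\ad Y}$, with $Y\in\ngo$, takes one adapted frame to another adapted frame $(\lgo',\cg')$. For $Z\in\kg$, the element $e^{\ad Y}Z-Z$ lies in $(\lgo'\oplus\cg')\cap\rg=\cg'$. By (F2), $\kg$ commutes with $\cg'$. Lemma \ref{rigid} then gives $e^{\ad Y}Z=Z$.
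\end{proof}

For an adapted frame, put $\tg^\sharp=\delta(\cg_0)$. The subspace $\Delta=\{(\ad Z,-Z):Z\in\kg_0\}$ is central in $\tg^\sharp\ltimes\ggo$. Define
\[
\ggo^\sharp=(\tg^\sharp\ltimes\ggo)/\Delta,\qquad\kg^\sharp=\kg_\lgo\oplus\tg^\sharp,\qquad\ngo^\sharp=\{X-\delta(X):X\in\rg_0\}\subseteq\ggo^\sharp.
\]
Both $\ggo$ and $\tg^\sharp$ embed in $\ggo^\sharp$, and they intersect in $\kg_0$. Hence
\begin{equation}\label{sharp}
[\ggo^\sharp,\ggo^\sharp]\subseteq\ggo,\qquad\ggo+\ngo^\sharp=\ggo+\tg^\sharp=\ggo^\sharp,\qquad\ggo\cap\kg^\sharp=\kg.
\end{equation}
By Lemma \ref{adapted}, the triple $(\ggo^\sharp,\kg^\sharp,\ggo)$ depends only on $(\ggo,\kg)$, up to isomorphism.

We have $[\ggo^\sharp,\ngo^\sharp]\subseteq\ngo\subseteq\ngo^\sharp$, and all weights of the radical $\tg^\sharp+\rg$ vanish on $\ngo^\sharp$. So $\ngo^\sharp$ is a nilpotent ideal. It is the quotient of the nilshadow by $\kg_0$. Now $\kg_0$ is central for \eqref{shadow} and meets $[\rg_0,\rg_0]'\subseteq\ngo$ trivially. Therefore the nilshadow is isomorphic to $\ngo^\sharp\oplus\RR^{\dim\kg_0}$. Consequently, (c) holds if and only if $\ngo^\sharp$ admits a nilsoliton.

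\subsection{Sufficiency}
Assume (a)--(c), and let $\vg$ be the complement in (b). It is the direct sum of a Levi factor of $\ggo$ and an abelian algebra $\ag\subseteq\rg$ of semisimple elements. By (F1) and (F2), after conjugating $\vg$ we may assume that $\vg=\lgo\oplus\ag$ with $\ag\subseteq\cg$, where $(\lgo,\cg)$ is our adapted frame.

Then $\ug^\sharp=\lgo\oplus\ag\oplus\tg^\sharp$ is a subalgebra acting completely reducibly on $\ggo^\sharp$. Together with $\ngo^\sharp$ it spans $\ggo^\sharp$, and counting dimensions gives $\ggo^\sharp=\ug^\sharp\ltimes\ngo^\sharp$. Since $\ag\cap\rg_0=0$, the elements of $\ag\oplus\tg^\sharp$ with imaginary spectrum are exactly those of $\tg^\sharp$. None of these is nilpotent except $0$, so $\ngo^\sharp$ is the nilradical. A compact simple ideal of $\ggo^\sharp$ would be an ideal of $\ggo$ contained in $\kg$, which is impossible.

Thus $\ggo^\sharp$ is admissible, with isotropy algebra $\kg^\sharp$. By \eqref{sharp} and Theorem \ref{T2}, $\ggo$ acts transitively on $M_{\ggo^\sharp}$ with isotropy $\kg$. Since $G/K$ is simply connected, it carries an invariant soliton.

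\subsection{Necessity}
Let $g$ be an invariant expanding soliton, which we scale to have constant $c$. Condition (a) follows from Theorem \ref{BL} and Proposition \ref{isot}. Let $(\hat\ggo,\ggo)$ be the associated pair, with $\hat\ug=\lgo\oplus\hat\zg$. Since $\ggo$ contains $[\hat\ggo,\hat\ggo]$, an element of $\ggo$ has the same non-zero eigenvalues on $\ggo$ as on $\hat\ggo$. Hence
\[
\rg=\ggo\cap(\hat\zg\oplus\hat\ngo),\qquad\rg_0=\ggo\cap(\hat\tg\oplus\hat\ngo),\qquad\ngo=\ggo\cap\hat\ngo,\qquad\kg_0=\ggo\cap\hat\tg.
\]
As $\ggo+\hat\tg=\hat\ggo$, we can choose a complement $\ag$ of $\hat\tg$ in $\hat\zg$ with $\ag\subseteq\ggo$. Then $\lgo\oplus\ag$ satisfies (b).

Put $\cg=\ggo\cap(\hat\zg\oplus\hat\ngo^{\hat\ug})$. This algebra is nilpotent, and by \eqref{pair} it projects onto $\hat\zg$. We have $\rg^\lgo=\cg\oplus[\hat\zg,\hat\ngo^\lgo]$, and a generic element of $\cg$ acts invertibly on the second summand. So $(\lgo,\cg)$ is a frame of $\ggo$, and it is adapted.

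For $Z+X_0\in\cg$, with $Z\in\hat\zg$ and $X_0\in\hat\ngo^{\hat\ug}$, we have $\delta(Z+X_0)=\ad Z|_\ggo$. The map $Z\mapsto\ad Z|_\ggo$ is injective, since $\hat\zg$ acts faithfully on $[\hat\zg,\hat\ngo]\subseteq\ggo$. It therefore identifies $\hat\tg$ with $\tg^\sharp$. The addition map $\hat\tg\ltimes\ggo\to\hat\ggo$ is onto with kernel $\Delta$, and it induces an isomorphism
\begin{equation}\label{same}
(\ggo^\sharp,\kg^\sharp,\ngo^\sharp)\simeq(\hat\ggo,\hat\kg,\hat\ngo)
\end{equation}
which is the identity on $\ggo$. As $\hat\ngo$ admits a nilsoliton, (c) follows.

\subsection{The set of solutions}
By \eqref{same} and Theorem \ref{T1}, every invariant soliton with constant $c$ is isometric to $M_{\ggo^\sharp}$. It is algebraic if and only if $\ggo=\hat\ggo$, that is, if and only if $\hat\tg\subseteq\ggo$. Since $\rg_0/\ngo\simeq\hat\tg$ and $\kg_0=\ggo\cap\hat\tg$, this is equivalent to $\rg_0=\kg_0+\ngo$. In that case Theorem \ref{T1} gives a single equivariant isometry class.

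In general, fix a standard metric for $\hat\ggo$. Let $\mathcal A$ be the group of automorphisms of $\hat\ggo$ preserving $\hat\kg$, and let $\mathcal A_0$ be the subgroup that also preserves the metric. By \eqref{same} and Theorems \ref{T1} and \ref{T2}, the equivariant isometry classes on $G/K$ are the $\mathcal A_0$-orbits in the family of subalgebras $\mathcal A\cdot\ggo$.

Suppose $\ggo\ne\hat\ggo$. We claim that the subalgebras $e^{sD}\ggo$, $s\in\RR$, lie in distinct orbits. Every $\psi\in\mathcal A_0$ commutes with $D$, by the uniqueness of $D$. It is induced by an isometry fixing $o$, so it is semisimple with eigenvalues of modulus one. If two of our subalgebras lay in the same orbit, then some $\psi e^{sD}$ with $s\ne0$ would preserve $\ggo$. The operator $D$ is a polynomial in $\psi e^{sD}$, so it would preserve $\ggo$ too. The soliton would then be algebraic, a contradiction. This proves Theorem \ref{T3}. \qed

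\section{Proof of Theorem \ref{T4}: $\dim G/K\le8$}\label{s4}

The product decomposition is clear from \eqref{std}. If $\lgo_0=\lgo_1=0$, then $\pg=\ag\oplus\ngo$ is a solvable ideal. Its group acts simply transitively, and it is a solvsoliton by Theorem \ref{T2}.

Assume now $\lgo_1\neq0$. Put $d=\dim\pg_{\lgo_1}\geq2$ and $m=\dim\ngo$, so that $d+m\le8$. All nilpotent Lie algebras of dimension at most $6$ admit a nilsoliton \cite{L02,Wil}. So it suffices to list the faithful actions of $\lgo_1$ on $\ngo$ and their centralizers. Lists of low-dimensional Lie algebras with non-trivial Levi decomposition are due to Turkowski \cite{Tur}; we derive what we need directly.

Let $W$ be an invariant complement of $\zg(\ngo)\cap[\ngo,\ngo]$ in the centre $\zg(\ngo)$. Let $\ngo'\supseteq[\ngo,\ngo]$ be an invariant complement of $W$. Then $\ngo=\ngo'\oplus W$, and $\ngo'$ has no abelian direct factor.

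\subsection{$\lgo_1\ne\slg_2(\RR)$}
If $m\le3$, then $\lgo_1\subseteq\slg_3(\RR)$, and we obtain row 21. If $m\geq4$, then $d\le4$. So $\lgo_1$ is one of $\slg_2(\CC)$, $\slg_2(\RR)^2$, $\sog(4,1)$ and $\sug(2,1)$. The last two have $d=4$ and no non-trivial module of dimension at most $4$.

The faithful $4$-dimensional modules of $\slg_2(\RR)^2$ are those in row 20, and they carry no non-zero equivariant bracket. For $\slg_2(\CC)$ we have $m\le5$, so $\ngo$ is $\CC^2$ or $\RR^{3,1}$, possibly with a trivial summand. A non-zero nilpotent bracket must come from an invariant $2$-form. The only non-zero ones are the forms $\re(\lambda\det)$ on $\CC^2$, which are all equivalent. This gives rows 18 and 19.

\subsection{$\lgo_1=\slg_2(\RR)$}
Decompose $\ngo$ into irreducible summands adapted to its lower central series. A non-zero component of the bracket then takes values in a summand different from those of its arguments. Since $m\le6$, the Clebsch--Gordan rule leaves only
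\begin{gather*}
\Lambda^2V_2\to V_1,\qquad\Lambda^2V_3\to V_3,\qquad\Lambda^2V_4\to V_1,\\
V_1\otimes V_1\to V_1,\qquad V_1\otimes V_2\to V_2,\qquad V_2\otimes V_2\to V_1.
\end{gather*}
If the second or third of these occurs, we get row 16 or 17. Otherwise every $V_k$ with $k\ge3$ is an abelian direct factor. In that case $\ngo'=(V_2\otimes U)\oplus\ngo_0$, where $\ngo_0$ is the subalgebra of invariants and $U$ is a multiplicity space. We have $\dim U\le2$, because $3V_2$ is abelian.

\emph{Case $U=0$.} Then $\dim W\geq2$ and $\dim\ngo'\le4$. This gives rows 1--3.

\emph{Case $\dim U=1$.} By nilpotency, $\ngo_0$ acts trivially on $V_2$. The line $[V_2,V_2]$ is non-zero, and it is central in $\ngo_0$ by the Jacobi identity. If $\ngo_0$ is abelian, we get row 4. If $\ngo_0$ is the Heisenberg algebra, possibly with an abelian factor, we get row 5 or 6, according as this line lies in $[\ngo_0,\ngo_0]$ or not. The only other possibility is the $4$-dimensional filiform algebra, which gives row 7.

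\emph{Case $\dim U=2$.} Now $\dim\ngo_0\le2$, so $\ngo_0$ is abelian. The bracket is given by a symmetric map $b:S^2U\to\ngo_0$ and an action of $\ngo_0$ on $U$ by commuting nilpotent operators.

Suppose first that this action is trivial. Then $b$ is onto. If $\dim\ngo_0=1$, then $b$ is a non-degenerate form, definite or not, and we get rows 8 and 9. If $\dim\ngo_0=2$, then $\ker b$ is a line in $S^2U$. The three $\mathrm{GL}(U)$-orbits of such lines give rows 10--12.

Otherwise $e\in\ngo_0$ acts as $\lambda(e)N$, where $\lambda$ is a non-zero linear form and $Nx=y$, $Ny=0$ in a basis $x,y$ of $U$. The Jacobi identity gives $b(N\cdot,\cdot)+b(\cdot,N\cdot)=0$. So only $z=b(x,x)$ can be non-zero. The cases $z=0$, $\lambda(z)\ne0$, and $z\ne0=\lambda(z)$ give rows 13, 14 and 15. All these brackets satisfy the Jacobi identity. For three vectors in $V_2$ this uses $\Lambda^3V_2=0$.

\subsection{The centralizer}
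An equivariant derivation of $\ngo'$ is determined by its values on generators. Reading off the brackets shows that $\Der(\ngo')^{\lgo_1}$ is the semidirect product of the listed algebra $\mg'$ and an ideal of nilpotent derivations. Here $\RR$ and $\RR^2$ act diagonally, $\CC$ acts conformally on $U$, and $\glg_2(\RR)$ acts on the span of $e_1,e_2$.

Since $\zg(\ngo')\subseteq[\ngo',\ngo']$, the derivations that exchange $\ngo'$ and $W$ act trivially on the successive quotients of the characteristic flag
\[
[\ngo,\ngo]\subseteq[\ngo,\ngo]+\zg(\ngo)\subseteq\ngo.
\]
Hence $\Der(\ngo)^{\lgo_1}$ is the semidirect product of $\mg'\oplus\glg(W)^{\lgo_1}$ and an ideal of nilpotent derivations. By Mostow's conjugacy theorem \cite{Mos}, the completely reducible algebra $\qg=\theta(\lgo_c\oplus\zg)$ is conjugate into the first factor. The converse follows from Remark \ref{triples}. \qed

\begin{remark}
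The dimension of $M_\ggo$ is $\dim\pg_\lgo+\dim\zg/\tg+\dim\ngo$. In dimension at most $5$ with $\lgo_1\ne0$, only five Lie algebras remain. Four are $\slg_2(\RR)\ltimes\ngo$, with $\ngo$ equal to $V_2$, $V_3$, $V_2+V_1$ or the Heisenberg algebra of row 4. These are the semidirect products found in \cite{AL}. The fifth is $\glg_2(\RR)\ltimes\RR^2$, which is Einstein by Corollary \ref{Ein}.
\end{remark}

\end{document}
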